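\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\vspace{-1cm}\bf Unique continuation for $\bar\partial$ via logarithmic means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Pan and Zhang: a nontrivial scalar $H^1_{loc}$ solution of a Schr\"odinger-type equation for $\bar\partial$ on a domain in $\mathbb C^n$, with potential in $L^{2n}_{loc}$, cannot vanish to infinite order at a point. The proof rests on one calculus identity for $\log(|u|^2+\epsilon)$, the sub-mean value inequality, and convexity in one real variable. It does not require the potential to be $\bar\partial$-closed, and for $n\ge2$ it also covers potentials in weak $L^{2n}$. A brief supplement recovers the vector-valued theorem of Shao, Shi and Wu.
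\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{2020 Mathematics Subject Classification. Primary 32W05; Secondary 35B60, 31B05.}
\footnotetext{Key words and phrases. unique continuation, $\bar\partial$ operator, subharmonic functions, spherical means.}

\section{Introduction}

On a domain $\Omega\subset\mathbb C^n$, $n\ge1$, consider functions $u:\Omega\to\mathbb C^N$ of class $H^1_{loc}=W^{1,2}_{loc}$ such that
\begin{equation}\label{ineq}
|\bar\partial u|\le V|u|\ \ \text{a.e. on}\ \ \Omega.
\end{equation}
The potential $V$ is a nonnegative function, and $|\bar\partial u|^2=\sum_j|\bar\partial_ju|^2$ with $\bar\partial_j=\partial/\partial\bar z_j$. We call $u$ \emph{nontrivial} if it is not zero almost everywhere, and \emph{flat} at $z_0$ if
$$\int_{|z-z_0|<r}|u|^2\,dv=o(r^m)\ \ \text{as}\ r\to0,\ \ \text{for every}\ m\ge1,$$
where $dv$ denotes Lebesgue measure. The strong unique continuation problem asks whether a nontrivial solution can be flat. It comes from the study of CR mappings and $J$-holomorphic curves; see \cite{BL, GR}. Our aim is an elementary proof of the following result.

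\begin{theorem}\label{main}
Let $u\in H^1_{loc}(\Omega)$ be a scalar $(N=1)$ solution of \eqref{ineq} on a domain $\Omega\subset\mathbb C^n$, with $V\in L^{2n}_{loc}(\Omega)$. If $u$ is flat at a point of $\Omega$, then $u=0$ a.e. on $\Omega$.
\end{theorem}

This contains the main theorem of Pan and Zhang \cite[Theorem 1.1]{PZ2}, which concerns $H^1_{loc}$ solutions of $\bar\partial u=\mathcal Vu$ for a $\bar\partial$-closed $(0,1)$ form $\mathcal V\in L^{2n}_{loc}$. Indeed, both sides of that equation are locally integrable, so \eqref{ineq} holds with $V=|\mathcal V|$. The exponent $2n$ cannot be lowered \cite{PZ2}.

We know of two earlier proofs of their theorem. The original one solves $\bar\partial f=\mathcal V$ by H\"ormander's theory and obtains $f\in W^{1,2n}_{loc}$ from the Bochner--Martinelli formula and $L^p$ elliptic estimates. It then uses the Moser--Trudinger inequality to write $u=e^fh$ with $h$ holomorphic. The second is due to Shao, Shi and Wu \cite{SSW}, who treat \eqref{ineq} for all $N$, following partial results in \cite{PZ2, PZ3, Sh}. They derive a planar Carleman estimate from the Stein--Weiss inequality. They then transfer the Sobolev regularity and the flatness of $u$ to almost every complex line through $z_0$, and finish with the weak unique continuation theorem of \cite{PZ1}. For $n=1$, see also \cite{PZ1, TH}.

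The proof given here solves no $\bar\partial$-equation and does not restrict Sobolev functions to lines. It uses no Carleman estimate, no singular integral estimate, no inequality of Sobolev type, and no earlier unique continuation result. Its model is the classical argument for a nonzero holomorphic function $h$ that underlies the finiteness of Lelong numbers (see \cite[Chapters I and III]{De}). There $\log|h|$ is locally integrable and its spherical means are convex in $\log r$, so they tend to $-\infty$ at most linearly in $\log r$. We show that both steps survive under \eqref{ineq}. The first holds in every target dimension.

\begin{theorem}\label{log}
Let $u:\Omega\to\mathbb C^N$ be a nontrivial $H^1_{loc}$ solution of \eqref{ineq} on a domain $\Omega\subset\mathbb C^n$, with $V\in L^2_{loc}(\Omega)$. Then $\log|u|\in L^1_{loc}(\Omega)$. In particular, $u\ne0$ a.e. on $\Omega$.
\end{theorem}

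This strengthens the weak unique continuation theorem of \cite{PZ1}, according to which such a solution cannot vanish on an open set. We prove it in Section \ref{s2}. The convexity step in Section \ref{s3} then completes the proof of Theorem \ref{main}. That step involves only the first power of $V$, and so it also gives the following extension.

\begin{theorem}\label{morrey}
Let $u\in H^1_{loc}(\Omega)$ be a scalar solution of \eqref{ineq} on a domain $\Omega\subset\mathbb C^n$, flat at $z_0\in\Omega$. If $V\in L^2_{loc}(\Omega\setminus\{z_0\})$ and
\begin{equation}\label{mor}
\int_{|z-z_0|<r}V\,dv=O(r^{2n-1})\ \ \text{as}\ r\to0,
\end{equation}
then $u=0$ a.e. on $\Omega$.
\end{theorem}

These hypotheses hold for $V=C/|z-z_0|$ with any $C>0$, a case treated by a separate argument in \cite[Theorem 5.1]{PZ2}. When $n\ge2$, they hold for every $V$ in weak $L^{2n}$, however large its norm.

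Theorem \ref{morrey} is false for $N\ge2$; see \cite{PW} and \cite[Example 5]{PZ2}. Theorem \ref{main}, on the other hand, remains true. In Section \ref{s4}, which is not needed for the results above, we deduce this from Theorem \ref{log} and the Cauchy--Green formula. This also recovers \cite[Theorems 1.3 and 1.4]{PZ2}.

\begin{theorem}[Shao--Shi--Wu \cite{SSW}]\label{vec}
Theorem \ref{main} holds for $u:\Omega\to\mathbb C^N$, for every $N\ge1$.
\end{theorem}

\section{A regularized logarithm and applications}\label{s2}

In this section we derive two differential inequalities for $\log(|u|^2+\epsilon)$, and use the first to prove Theorem \ref{log}. We shall need two textbook facts \cite[Section 4.1]{Ho} about a real function $g\in L^1_{loc}$, with derivatives taken as distributions. If $\Delta g\ge0$, then $g$ agrees a.e. with a subharmonic function. If $g''\ge0$ on an open interval, then $g$ agrees a.e. with a finite convex function.

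Write $\langle x,y\rangle=\sum_k x_k\bar y_k$ for $x,y\in\mathbb C^N$. For $\epsilon>0$, put
$$\kappa_\epsilon(x)=\frac{\epsilon}{|x|^2+\epsilon}\ \ \text{if}\ N=1,\qquad \kappa_\epsilon(x)=1\ \ \text{if}\ N\ge2.$$
The regularization in the next lemma is the usual one from the Poincar\'e--Lelong formula. The identity in its proof is a form of the energy identity for maps into a K\"ahler manifold (compare \cite[Section 2.2]{MS}), here for the Fubini--Study metric.

\begin{lem}\label{calc}
Let $v$ be a smooth $\mathbb C^N$-valued function of one complex variable $w$, and let $\rho=|v|^2+\epsilon$. Then
$$(\log\rho)_{w\bar w}\ \ge\ 2\re\left(\frac{\langle v_{\bar w},v\rangle}{\rho}\right)_w-\kappa_\epsilon(v)\frac{|v_{\bar w}|^2}{\rho}.$$
\end{lem}

\begin{proof}
Set $\alpha=\langle v_w,v\rangle/\rho$ and $\beta=\langle v_{\bar w},v\rangle/\rho$, so that $(\log\rho)_w=\alpha+\bar\beta$ and $(\log\rho)_{\bar w}=\bar\alpha+\beta$. By the quotient rule,
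$$\alpha_{\bar w}=\frac{\langle v_{w\bar w},v\rangle+|v_w|^2}{\rho}-\alpha(\bar\alpha+\beta),\qquad
\beta_w=\frac{\langle v_{w\bar w},v\rangle+|v_{\bar w}|^2}{\rho}-\beta(\alpha+\bar\beta).$$
Since $(\log\rho)_{w\bar w}=\alpha_{\bar w}+\overline{\beta_w}=2\re\beta_w+(\alpha_{\bar w}-\beta_w)$, we get
$$(\log\rho)_{w\bar w}=2\re\beta_w+\left(\frac{|v_w|^2}{\rho}-|\alpha|^2\right)-\left(\frac{|v_{\bar w}|^2}{\rho}-|\beta|^2\right).$$
The first bracket is nonnegative by the Cauchy--Schwarz inequality. The second is at most $|v_{\bar w}|^2/\rho$, and equals $\epsilon|v_{\bar w}|^2/\rho^2$ when $N=1$.
\end{proof}

Let $B(a,r)$ be the ball in $\mathbb C^n$ with center $a$ and radius $r$, and let $B_r=B(0,r)$. Let $S$ be the unit sphere, $\omega$ its area, and $\sigma$ its surface measure divided by $\omega$. We write spherical means in the variable $t=\log|z|$:
$$M[g](t)=\int_Sg(e^t\zeta)\,d\sigma(\zeta).$$
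In polar coordinates,
\begin{equation}\label{polar}
\int_{t_1}^{t_2}M[g]\,dt=\frac1\omega\int_{e^{t_1}<|z|<e^{t_2}}\frac{g}{|z|^{2n}}\,dv.
\end{equation}
In particular, $M$ is continuous from $L^1_{loc}(B_1\setminus\{0\})$ to $L^1_{loc}(-\infty,0)$.

We regard a map $F=(F_1,\dots,F_n)$ into $\mathbb C^n=\mathbb R^{2n}$ as a real vector field, so that $\dv F=2\re\sum_j\partial F_j/\partial z_j$ and $z\cdot F=\re\sum_j\bar z_jF_j$. Given $u\in H^1_{loc}(\Omega)$, define
$$\psi_\epsilon=\log(|u|^2+\epsilon),\qquad
F_\epsilon=\left(\frac{\langle\bar\partial_ju,u\rangle}{|u|^2+\epsilon}\right)_{j=1}^n,\qquad
G_\epsilon=\kappa_\epsilon(u)\frac{|\bar\partial u|^2}{|u|^2+\epsilon}.$$
If $u$ satisfies \eqref{ineq}, then
\begin{equation}\label{bounds}
|F_\epsilon|\le V,\qquad 0\le G_\epsilon\le\kappa_\epsilon(u)V^2\le V^2.
\end{equation}

\begin{lem}\label{two}
Let $u:\Omega\to\mathbb C^N$ belong to $H^1_{loc}(\Omega)$. Then, as distributions,
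\begin{equation}\label{lap}
\tfrac14\Delta\psi_\epsilon\ \ge\ \dv F_\epsilon-G_\epsilon\ \ \text{on}\ \ \Omega,
\end{equation}
and, if $B_1\setminus\{0\}\subset\Omega$,
\begin{equation}\label{rad}
\tfrac14M[\psi_\epsilon]''\ \ge\ M[z\cdot F_\epsilon]'-M[|z|^2G_\epsilon]\ \ \text{on}\ \ (-\infty,0).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $u$ is smooth. Applying Lemma \ref{calc} in each variable $z_j$ and adding gives \eqref{lap}. For \eqref{rad}, apply it to $v(w)=u(e^w\zeta)$, where $\zeta\in S$ and $t=\re w<0$. With $z=e^w\zeta$ we have $v_{\bar w}=\sum_j\bar z_j\bar\partial_ju(z)$, and so $|v_{\bar w}|\le|z||\bar\partial u(z)|$. Hence
$$\partial_w\partial_{\bar w}\big(\psi_\epsilon(z)\big)\ \ge\ 2\re\,\partial_w\Big(\sum_j\bar z_jF_{\epsilon,j}(z)\Big)-|z|^2G_\epsilon(z),\qquad z=e^w\zeta.$$
Now average over $\zeta$. Since $\sigma$ is invariant under $\zeta\mapsto e^{i\theta}\zeta$, the averages depend only on $t$, and both $\partial_w$ and $\partial_{\bar w}$ act on them as $\frac12\frac{d}{dt}$. This gives \eqref{rad}.

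For general $u$, take mollifications $u_k\to u$ in $H^1_{loc}$ and a.e. The function $\psi_\epsilon$ is a Lipschitz function of $u$. Each of $F_{\epsilon,j}$ and $G_\epsilon$ is a finite sum of terms $b(u)D$, where $b$ is bounded and continuous, and $D$ is either a component of $\bar\partial u$ or $|\bar\partial u|^2$. For the corresponding terms built from $u_k$, we have $D_k\to D$ in $L^1_{loc}$, and so
$$b(u_k)D_k-b(u)D=b(u_k)(D_k-D)+\big(b(u_k)-b(u)\big)D\to0\ \ \text{in}\ L^1_{loc}$$
by dominated convergence. Thus $\psi_\epsilon$, $F_\epsilon$ and $G_\epsilon$ are the $L^1_{loc}$ limits of their smooth counterparts, and both inequalities pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Let $\supp u$ be the support of $u$ as a distribution on $\Omega$. Fix $x\in\supp u$ and a ball $B=B(x,3r)\subset\subset\Omega$. Let $\Gamma$ be the standard fundamental solution of $\frac14\Delta$ on $\mathbb R^{2n}$, and set
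$$P_\epsilon=\dv\big(\Gamma*(1_BF_\epsilon)\big)-\Gamma*(1_BG_\epsilon),\qquad
P=|\nabla\Gamma|*(1_BV)+|\Gamma|*(1_BV^2).$$
Since $\Gamma$ and $\nabla\Gamma$ are locally integrable, $P\in L^1(B)$. By \eqref{bounds}, $|P_\epsilon|\le P$. By \eqref{lap}, $\Delta(\psi_\epsilon-P_\epsilon)\ge0$ on $B$. The sub-mean value inequality therefore gives, for a.e. $a\in B(x,r)$ and all $\epsilon=1,\frac12,\frac13,\dots$,
$$\log|u(a)|^2-P(a)\ \le\ \psi_\epsilon(a)-P_\epsilon(a)\ \le\ \frac1{|B_{2r}|}\int_{B(a,2r)}(\psi_\epsilon+P)\,dv.$$
As $x\in\supp u$, we can choose such an $a$ with $u(a)\ne0$ and $P(a)<\infty$. The integrable functions $\psi_\epsilon$ decrease to $\log|u|^2$. By monotone convergence, $\log|u|$ is integrable on $B(a,2r)$, which contains $B(x,r)$.

In particular $u\ne0$ a.e. on $B(x,r)$, so $B(x,r)\subset\supp u$. Thus $\supp u$ is nonempty, open and closed in $\Omega$. Hence it is all of $\Omega$, and $\log|u|$ is integrable near every point.
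\end{proof}

\section{Unique continuation for scalar solutions}\label{s3}

In this section we prove Theorems \ref{main} and \ref{morrey}. The point is that for $N=1$ the term $G_\epsilon$ disappears as $\epsilon\to0$, so that \eqref{rad} becomes a convexity statement.

\begin{pro}\label{lower}
Let $\Omega$ be a domain containing $\overline{B_1}\setminus\{0\}$, and let $u\in H^1_{loc}(\Omega)$ be a nontrivial scalar solution of \eqref{ineq} with $V\in L^2_{loc}(\Omega)$. Then there is a constant $K\ge0$ such that
\begin{equation}\label{low}
\log M[|u|^2](t)\ \ge\ -K(1+|t|)-4\int_t^0M[|z|V]\,ds\ \ \text{for a.e.}\ t<0.
\end{equation}
\end{pro}

\begin{proof}
By Theorem \ref{log}, $\psi_\epsilon\to\log|u|^2$ in $L^1_{loc}(\Omega)$ as $\epsilon\to0$. Also $u\ne0$ a.e., so $\kappa_\epsilon(u)\to0$ a.e. By \eqref{bounds} and dominated convergence, $G_\epsilon\to0$ and $F_\epsilon\to F_0$ in $L^1_{loc}(\Omega)$, where $F_0$ is defined by the same formula with $\epsilon=0$ and satisfies $|F_0|\le V$. Hence \eqref{rad} yields
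\begin{equation}\label{conv}
\tfrac14M[\log|u|^2]''\ \ge\ M[z\cdot F_0]'.
\end{equation}
In other words,
$$M[\log|u|^2](t)+4\int_t^0M[z\cdot F_0]\,ds$$
agrees a.e. with a convex function on $(-\infty,0)$. A convex function lies above a line, and hence above $-K(1+|t|)$ for some $K\ge0$. Finally, $z\cdot F_0\le|z|V$, and $M[\log|u|^2]\le\log M[|u|^2]$ by the concavity of the logarithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation and a dilation, $u$ is flat at $0$ and $\overline{B_1}\subset\Omega$. Since $|z|V\le1+|z|^{2n}V^{2n}$, formula \eqref{polar} gives
$$\int_t^0M[|z|V]\,ds\ \le\ |t|+\frac1\omega\int_{B_1}V^{2n}\,dv,\qquad t<0.$$
If $u$ were nontrivial, then \eqref{low} would provide constants $c,L>0$ with $M[|u|^2](t)\ge ce^{Lt}$ for a.e. $t<0$. For $0<r<1$ we would then have
$$\int_{B_r}|u|^2\,dv=\omega\int_{-\infty}^{\log r}e^{2nt}M[|u|^2](t)\,dt\ \ge\ \frac{c\,\omega}{2n+L}\,r^{2n+L},$$
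contradicting flatness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morrey}]
We may assume that $z_0=0$, $\overline{B_1}\subset\Omega$, and $\int_{B_r}V\,dv\le Cr^{2n-1}$ for $r\le1$. By \eqref{polar}, the integral of $M[|z|V]$ over any interval of length one in $(-\infty,0]$ is at most $Ce^{2n-1}/\omega$. Thus $\int_t^0M[|z|V]\,ds=O(1+|t|)$. Apply Proposition \ref{lower} on the domain $\Omega\setminus\{0\}$, and conclude as in the previous proof.
\end{proof}

The next example shows that the constant $4$ in \eqref{low} is optimal, and that \eqref{mor} cannot be relaxed by a logarithmic factor.

\begin{example}
The function $u=\exp(-(\log|z|)^2)$, with $u(0)=0$, is smooth on $\mathbb C^n$ and flat at $0$. It satisfies $|\bar\partial u|=V|u|$ with $V=\big|\log|z|\big|/|z|$, and $\int_{B_r}V\,dv=O(r^{2n-1}|\log r|)$ as $r\to0$. With $K=0$, both sides of \eqref{low} equal $-2t^2$.
\end{example}

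\section{Unique continuation for vector-valued solutions}\label{s4}

In this section we prove Theorem \ref{vec}. For $n=1$, the argument of Section \ref{s3} still applies. For $n\ge2$ we use complex lines through the flat point and a Carleman estimate, as in \cite{PZ2, SSW}. The half-integer weights and the cutoff argument follow \cite[Section 6]{PZ2}. The saving comes from Theorem \ref{log}: it is enough to show that $u$ vanishes on a set of positive measure, and for this only smooth test functions have to be restricted to lines.

The following $L^1$ estimate takes the place of the Stein--Weiss inequality. The method of its proof goes back to Carleman \cite{Ca} and Hartman--Wintner \cite{HW}. For measurable $W\ge0$ on $\mathbb C$, write
$$\|W\|_*=\left(\int_{\mathbb C}|w|^{2n-2}W^{2n}\,dv_w\right)^{\frac1{2n}}.$$

\begin{lem}\label{car}
Let $n\ge2$. There is a constant $A>0$, depending only on $n$, such that
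$$\int_{\mathbb C}\frac{W|\phi|}{|w|^\lambda}\,dv_w\ \le\ A\|W\|_*\int_{\mathbb C}\frac{|\bar\partial\phi|}{|w|^\lambda}\,dv_w$$
for all $W\ge0$, all $\lambda\in\mathbb Z+\frac12$ and all $\mathbb C^N$-valued $\phi\in C_c^\infty(\mathbb C\setminus\{0\})$.
\end{lem}

\begin{proof}
Dividing $\phi$ by an integer power of $w$, we may assume $\lambda=\frac12$. Let $q=\frac{2n}{2n-1}$. For $\xi\ne0$, H\"older's inequality and the substitution $w\mapsto\xi w$ give
$$\int_{\mathbb C}\frac{W(w)\,dv_w}{|w|^{1/2}|w-\xi|}
\le\|W\|_*\left(\int_{\mathbb C}\frac{|w|^{\frac q2-2}}{|w-\xi|^q}\,dv_w\right)^{\frac1q}
=\frac{\|W\|_*}{|\xi|^{1/2}}\left(\int_{\mathbb C}\frac{|w|^{\frac q2-2}}{|w-1|^q}\,dv_w\right)^{\frac1q}.$$
The last integral is finite because $0<q<2$. By the Cauchy--Green formula,
$$|\phi(w)|\le\frac1\pi\int_{\mathbb C}\frac{|\bar\partial\phi(\xi)|}{|w-\xi|}\,dv_\xi.$$
Multiply this by $W(w)|w|^{-1/2}$, integrate in $w$, and use Fubini's theorem.
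\end{proof}

\begin{proof}[Proof of Theorem \ref{vec}]
Suppose that $u$ is nontrivial and flat at $0$, with $\overline{B_1}\subset\Omega$. We may take $V$ to be a Borel function with $V\ge1$.

Let $n=1$. By \eqref{polar}, the function $h(t)=\int_t^0M[|z|^2V^2]\,ds$ is bounded on $(-\infty,0)$ by $\frac1\omega\int_{B_1}V^2\,dv$. Using $G_\epsilon\le V^2$ in \eqref{rad} and letting $\epsilon\to0$ as before, we obtain \eqref{conv} with $M[z\cdot F_0]+h$ in place of $M[z\cdot F_0]$. As $h$ is bounded, this changes only the constant $K$ in \eqref{low}. The proof of Theorem \ref{main} then gives a contradiction.

Let $n\ge2$. Polar coordinates and the invariance of $\sigma$ under $\zeta\mapsto e^{i\theta}\zeta$ give, for Borel $g\ge0$,
\begin{equation}\label{cpolar}
\int_{B_r}g\,dv=\frac{\omega}{2\pi}\int_S\int_{|w|<r}g(w\zeta)|w|^{2n-2}\,dv_w\,d\sigma(\zeta).
\end{equation}
Put $W_\zeta(w)=V(w\zeta)$ for $|w|<r$, and $W_\zeta(w)=0$ otherwise. By \eqref{cpolar}, the mean of $\|W_\zeta\|_*^{2n}$ over $S$ tends to $0$ with $r$. Hence we can fix $r<1$ so that
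$$E=\{\zeta\in S:\ A\|W_\zeta\|_*\le\tfrac12\}$$
has positive measure. Note that $E$ is invariant under $\zeta\mapsto e^{i\theta}\zeta$. Let
$$\Lambda=\{z\in B_r\setminus\{0\}:\ z/|z|\in E\}.$$

Take a positive $\lambda\in\mathbb Z+\frac12$ and a $\mathbb C^N$-valued $\phi\in C_c^\infty(B_r\setminus\{0\})$. Apply Lemma \ref{car} to $w\mapsto\phi(w\zeta)$, with the weight $W_\zeta$ and the exponent $\lambda-(2n-2)$, and integrate over $\zeta\in E$. By \eqref{cpolar},
$$\int_\Lambda\frac{V|\phi|}{|z|^\lambda}\,dv\ \le\ \frac12\int_\Lambda\frac{|\bar\partial\phi|}{|z|^\lambda}\,dv.$$
Since $V\in L^2(B_r)$, mollification extends this to $\phi=\chi u$ for any scalar $\chi\in C_c^\infty(B_r\setminus\{0\})$, and both sides are finite. As $|\bar\partial(\chi u)|\le V|\chi u|+|\bar\partial\chi||u|$, it follows that
$$\int_\Lambda\frac{V|\chi u|}{|z|^\lambda}\,dv\ \le\ \int_{B_r}\frac{|\bar\partial\chi||u|}{|z|^\lambda}\,dv.$$

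Fix $\eta\in C_c^\infty(B_r)$ with $\eta=1$ on $B_{r/2}$, and take $\chi(z)=\eta(z)-\eta(kz)$ with $k\ge2$. The term $\eta(kz)$ contributes at most $Ck^{\lambda+1}\int_{B_{r/k}}|u|\,dv$ to the right side, with $C$ independent of $k$. This tends to $0$ as $k\to\infty$, by flatness and the Cauchy--Schwarz inequality. Using Fatou's lemma, $V\ge1$, and $\bar\partial\eta=0$ on $B_{r/2}$, we arrive at
$$\int_{\Lambda\cap B_{r/2}}\left(\frac{r}{2|z|}\right)^{\lambda}|u|\,dv\ \le\ \int_{B_r}|\bar\partial\eta||u|\,dv.$$
Letting $\lambda\to\infty$ shows that $u=0$ a.e. on $\Lambda\cap B_{r/2}$. This set has positive measure, which contradicts Theorem \ref{log}.
\end{proof}

\end{document}
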